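\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\topic}[1]{\medskip\noindent\textbf{#1}}

\title{A short proof of the clique lower bound\\ for monotone circuits with local oracles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kraj\'{\i}\v{c}ek and Oliveira (2017) studied the size of monotone circuits with local oracles that separate $k$-cliques from complete $(k-1)$-partite graphs. We give short, self-contained proofs of both of their theorems.
\begin{itemize}
\item[(\emph{i})] For $k=3$ and depth two, the optimal size drops from $\Theta(n^3)$ to $\Theta(n^2)$ to $1$ as the locality grows.
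\item[(\emph{ii})] For $5\le k\le n^{1/4}$, arbitrary depth and locality at most $1/16$, the size is $n^{\Omega(\sqrt k/d)}$ if each clique belongs to at most $d$ oracle rectangles. This is tight for constant $d$ and constant positive locality.
\end{itemize}
One application of Markov's inequality removes the oracles. For the main result (\emph{ii}), what remains is an average-case form of the Alon--Boppana bound, which we prove in about a page without constructing approximators.
\end{abstract}

\section{Introduction and motivation}

Monotone circuits with local oracles (monotone CLOs) were defined by Kraj\'{\i}\v{c}ek \cite{Kra18}. Kraj\'{\i}\v{c}ek and Oliveira \cite{KO17} extended to this model, under a restriction on the oracles, the clique lower bound of Razborov \cite{Raz85} and Alon and Boppana \cite{AB87}. Their proof carries the oracles through the method of approximations. We show that the oracles can be disposed of at the outset, and that the rest needs only a direct count. We first recall the background.

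\topic{Relation to proof complexity.} Feasible interpolation converts short refutations into small monotone circuits. Its randomized version \cite{Kra18} applies to stronger systems, notably resolution over parities, and produces monotone CLOs instead. An exponential lower bound for that system has recently been announced for the bit pigeonhole principle \cite{Bra26}. Nothing below depends on proof complexity.

\topic{Circuits with oracles.} A monotone CLO that separates a set $U$ from a set $V$ has extra inputs $y_i$, each attached to a rectangle $U_i\times V_i\subseteq U\times V$. The input $y_i$ is promised to be $1$ on $U_i$ and $0$ on $V_i$, and the circuit has to work however $y_i$ behaves elsewhere. The \emph{locality} is the fraction of $U\times V$ covered by the rectangles. Condition $\mathcal A_d$ asks that no element of $U$ lie in more than $d$ of the sets $U_i$.

\topic{The test graphs.} We work with graphs on $n$ vertices. The positive instances $U_{n,k}$ consist of a $k$-clique and no other edges. The negative instances $V_{n,k}$ are the complete multipartite graphs with exactly $k-1$ parts.

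\subsection{Results}

The following two theorems are due to Kraj\'{\i}\v{c}ek and Oliveira \cite{KO17}. The first serves as a warm-up, and the second is the main one.

\begin{theorem}[Depth two]\label{t:one}
Consider monotone DNFs whose inputs are edge variables, oracles of locality at most $\mu$, and arbitrary monotone functions of these oracles. For each fixed $\varepsilon>0$, the least size of such a DNF separating $U_{n,3}$ from $V_{n,3}$ is
\[
\begin{cases}
1 & \text{if } \mu=1,\\
\Theta_\varepsilon(n^2) & \text{if } 1/2+\varepsilon\le\mu\le 1-\varepsilon,\\
\Theta_\varepsilon(n^3) & \text{if } 0\le\mu\le 1/2-\varepsilon.
\end{cases}
\]
The upper bounds use only edge variables and oracles.
\end{theorem}

\begin{theorem}[Arbitrary depth]\label{t:two}
Let $5\le k\le n^{1/4}$, with $n$ sufficiently large.
\begin{enumerate}
\item A monotone CLO that separates $U_{n,k}$ from $V_{n,k}$, has locality at most $1/16$ and satisfies $\mathcal A_d$ has size at least $n^{\sqrt k/(6d+6)}=n^{\Omega(\sqrt k/d)}$.
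\item For each fixed $\varepsilon>0$, some monotone CLO of size $n^{O_\varepsilon(\sqrt k)}$ separates these sets, has locality at most $\varepsilon$ and satisfies $\mathcal A_1$.
\end{enumerate}
\end{theorem}

\begin{corollary}
For $5\le k\le n^{1/4}$, locality at most $1/50$ and any constant $d\ge1$, the optimal size under $\mathcal A_d$ is $n^{\Theta(\sqrt k)}$.
\end{corollary}

The lower bound of Theorem \ref{t:two} is obtained in \cite{KO17} as follows. A calculus of rectangles puts the circuit in a normal form. Each ordinary circuit in that form is replaced by its approximator, with two error bounds quoted from \cite{BS90}. The resulting depth-two CLO is then ruled out by a separate lemma. Here the calculus, the normal form and the depth-two lemma give way to one averaging argument (Lemma \ref{l:fix}), which also yields the lower bounds of Theorem \ref{t:one}.

We do not quote the bound for ordinary circuits (Lemma \ref{l:main}), but prove it. Arguments in Razborov's line build a DNF for every gate, keep it small by a sunflower-type lemma, and track two kinds of error \cite{AB87,BS90,CKR22,BM25}; see \cite{Rao25,Rao26} for recent streamlined treatments of monotone lower bounds. Arguments in Haken's line \cite{Hak95,BU99,Juk99} avoid sunflowers, but need two objects per gate and a separate count for each side. We attach no formula to any gate. Instead we delete a few colorings once, in advance, at the cost of a union bound. A single count, on the side of the cliques, then finishes the proof.

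Several ingredients are borrowed. The circuits for the upper bounds and the enumeration of oracle settings come from \cite{KO17}. Up to constants, the inequality in Lemma \ref{l:main} follows from the analysis in \cite{AB87,BS90}. In our proof of it, the deletion step does the job of Razborov's closure operation, and resembles the clean-up steps of lifting theorems \cite{RM99,GGKS18}. Charging an input to its first bad gate is Haken's idea \cite{Hak95}. Passing from a maximal disjoint family to a popular vertex is the inductive step of Erd\H{o}s and Rado \cite{ER60}, and small cores of dense families are also used for the clique problem in \cite{Fuk13}. The contribution of this note is the shorter route through these ideas.

\section{Notation and basic facts}\label{s:basic}

Throughout, $3\le k\le n^{1/4}$, $n$ is sufficiently large, and $\log$ is the binary logarithm. A graph on $[n]=\{1,\dots,n\}$ is identified with an assignment to the edge variables $x_{ab}$. We write $v\sim V$ for a uniformly random element of $V$.

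\topic{Cliques and colorings.} For $B\subseteq[n]$, the graph $K_B$ has all edges inside $B$ and no others. Let $U=U_{n,k}=\{K_B:|B|=k\}$. A \emph{coloring} is any map $\chi\colon[n]\to[k-1]$, and $G(\chi)$ is the graph joining the vertices of different colors. Let $V=V_{n,k}$ be the set of graphs $G(\chi)$ with $\chi$ surjective. Each of them comes from exactly $(k-1)!$ colorings, and a uniformly random coloring misses some color with probability at most $ke^{-n/k}=o(1)$. Hence, for every set $P$ of graphs,
\begin{equation}\label{e:close}
\Pr_{v\sim V}[v\in P]=\Pr_\chi[G(\chi)\in P]\pm o(1).
\end{equation}

\topic{Monotone CLOs.} A monotone CLO is a circuit $D(\vec x,\vec y)$ with gates $\wedge,\vee$ whose sources are edge variables, constants, and oracle variables $y_1,\dots,y_m$, together with sets $U_i\subseteq U$ and $V_i\subseteq V$ for $i\in[m]$. Gates have fan-in two, except in Theorem \ref{t:one}, where the fan-in is unbounded. The size is the number of nodes, sources included, so it is at least $m$.

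A function $f_i\colon U\cup V\to\{0,1\}$ is \emph{admissible} for $y_i$ if it is monotone, equals $1$ on $U_i$ and equals $0$ on $V_i$. The CLO \emph{separates} $U$ from $V$ if, for all admissible $f_1,\dots,f_m$, the value $D(G,f_1(G),\dots,f_m(G))$ is $1$ for $G\in U$ and $0$ for $G\in V$. Its \emph{locality} is $|\mathcal B|/|U\times V|$, where $\mathcal B=\bigcup_i U_i\times V_i$.

As observed in \cite{KO17}, the monotonicity of $f_i$ is automatic.

\begin{claim}\label{c:anti}
No graph in $U\cup V$ properly contains another. Thus every function on $U\cup V$ is monotone.
\end{claim}

\begin{proof}
All graphs in $U$ have the same number of edges. They contain a $k$-clique and an isolated vertex, while graphs in $V$ contain neither. Finally, if $v\subseteq v'$ are both in $V$, then each part of $v'$ lies inside a part of $v$. The numbers of parts agree, so $v=v'$.
\end{proof}

\topic{Removing the oracles.} For $J\subseteq[m]$, let $D_J(\vec x)$ be the ordinary monotone circuit obtained by setting $y_i=1$ for $i\in J$ and $y_i=0$ otherwise. For $u\in U$, let $J(u)=\{i:u\in U_i\}$. Condition $\mathcal A_d$ says that $|J(u)|\le d$ for all $u$.

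\begin{lemma}\label{l:fix}
Let $D$ separate $U$ from $V$ with locality at most $\mu$, and let $\theta>0$. Then at least a $1-\mu/\theta$ fraction of the cliques $u\in U$ satisfy
\[
D_{J(u)}(u)=1\qquad\text{and}\qquad \Pr_{v\sim V}[D_{J(u)}(v)=1]<\theta .
\]
\end{lemma}

\begin{proof}
By Claim \ref{c:anti}, both $\mathbf 1_{U_i}$ and $1-\mathbf 1_{V_i}$ are admissible for $y_i$. The first choice gives $D_{J(u)}(u)=1$ for every $u\in U$. Now let $(u,v)\in (U\times V)\setminus\mathcal B$, so that $v\notin V_i$ for all $i\in J(u)$. Under the second choice, $D$ rejects $v$ although every $y_i$ with $i\in J(u)$ has value $1$. Since $D$ is monotone in $\vec y$, we get $D_{J(u)}(v)=0$. Thus the probability in the statement is at most $\Pr_{v\sim V}[(u,v)\in\mathcal B]$, whose average over $u$ is at most $\mu$. Markov's inequality completes the proof.
\end{proof}

\topic{A depth-two construction.} The upper bounds rest on the following circuit from \cite{KO17}.

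\begin{lemma}\label{l:upper}
For $2\le t\le k$, there is a monotone DNF with oracles that separates $U$ from $V$, satisfies $\mathcal A_1$, has size $O(n^t)$ under either fan-in convention, and has locality $\gamma_t=\Pr_{v\sim V}[K_{[t]}\subseteq v]$.
\end{lemma}

\begin{proof}
Take
\[
\bigvee_{T\subseteq[n],\ |T|=t}\Big(y_T\wedge\bigwedge_{\{a,b\}\subseteq T}x_{ab}\Big).
\]
Let $U_T$ consist of the cliques whose $t$ smallest vertices form $T$, and let $V_T=\{v\in V:K_T\subseteq v\}$. A clique in $U_T$ satisfies the term of $T$. A graph in $V$ falsifies every term, since it either misses an edge of $K_T$ or lies in $V_T$. Each clique lies in exactly one $U_T$, and by symmetry each $V_T$ has density $\gamma_t$. This gives $\mathcal A_1$ and the locality. The size is $O\big(t^2\binom nt\big)=O(n^t)$.
\end{proof}

\section{Depth two: Proof of Theorem \ref{t:one}}

Let $k=3$. Here $\gamma_3=0$ and $\gamma_2=2^{n-1}/(2^n-2)$, so $1/2<\gamma_2\le 1/2+\varepsilon$.

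The proof of Lemma \ref{l:fix} uses only that $D$ is monotone in $\vec y$, so it applies also when monotone functions of the oracles appear as inputs. For each triangle $u$ given by that lemma, pick a term of $D$ that accepts $u$ under the setting $J(u)$, and call it the \emph{witness} of $u$. Under this setting the witness is just the conjunction of its edge variables. This conjunction therefore accepts less than a $\theta$ fraction of $V$.

\topic{Case 1: $\mu=1$.} A single oracle with rectangle $U\times V$ suffices.

\topic{Case 2: $1/2+\varepsilon\le\mu\le1-\varepsilon$.} Lemma \ref{l:upper} with $t=2$ gives size $O(n^2)$. For the lower bound take $\theta=1$. At least $\varepsilon\binom n3$ triangles have a witness, and every witness has an edge variable. An edge lies in $n-2$ triangles, so there are $\Omega(\varepsilon n^2)$ terms.

\topic{Case 3: $0\le\mu\le1/2-\varepsilon$.} Lemma \ref{l:upper} with $t=3$ gives size $O(n^3)$. For the lower bound take $\theta=1/2$. At least $2\varepsilon\binom n3$ triangles have a witness, and every witness has at least two edge variables because $\gamma_2>1/2$. Two edges lie in at most one triangle, so there are $\Omega(\varepsilon n^3)$ terms. \qed

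\section{Arbitrary depth: Proof of Theorem \ref{t:two}}

For the upper bound, assume $\varepsilon<1$ and apply Lemma \ref{l:upper} with
\[
t=\min\Big\{k,\ 1+\big\lceil\sqrt{2k\ln(2/\varepsilon)}\,\big\rceil\Big\}=O_\varepsilon(\sqrt k).
\]
If $t=k$, then $\gamma_t=0$. Otherwise $\binom t2\ge k\ln(2/\varepsilon)$, and \eqref{e:close} gives
\[
\gamma_t\le\prod_{i=1}^{t-1}\Big(1-\frac i{k-1}\Big)+o(1)\le e^{-\binom t2/k}+o(1)\le\varepsilon .
\]

The lower bound combines Lemma \ref{l:fix} with the following fact about ordinary circuits.

\begin{lemma}\label{l:main}
Let $5\le k\le n^{1/4}$. Let $C$ be a monotone circuit of size $s$, without oracles, such that $\Pr_\chi[C(G(\chi))=1]\le1/4$. Then $C$ accepts at most an $s\cdot n^{-\sqrt k/5}$ fraction of $U$.
\end{lemma}

\begin{proof}
Put $\ell=\lfloor\sqrt k/2\rfloor\ge1$, and call a set of vertices \emph{small} if it has at most $\ell$ elements. As $\ell\ge\sqrt k/5$, we may assume $s\le n^\ell$. All probabilities refer to a uniform choice among the $(k-1)^n$ colorings. Two given vertices share a color with probability $1/(k-1)$, and our choice of $\ell$ ensures that
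\begin{equation}\label{e:pairs}
\binom{2\ell}2\cdot\frac1{k-1}\le\frac12 .
\end{equation}

\medskip\noindent\emph{Step 1: Delete a few colorings.} Initially, let $\Omega$ be the set of all colorings. For a node $g$ of $C$ and a set $S\subseteq[n]$, write
\[
Z(g,S)=\{\chi\in\Omega:\ \chi\text{ is injective on }S\text{ and }g\text{ rejects }G(\chi)\}.
\]
As long as some node $g$ and some small $T$ have $0<\Pr[Z(g,T)]\le n^{-3\ell}$, delete $Z(g,T)$ from $\Omega$. Each of the at most $s\cdot2n^\ell$ pairs $(g,T)$ is used at most once, so the deleted colorings have total probability at most $2/n$.

From now on $\Omega$ is the set that remains. Say that $S$ \emph{forces} $g$ if $Z(g,S)$ is empty. By construction,
\begin{equation}\label{e:gap}
\text{if a small set $T$ does not force $g$, then }\Pr[Z(g,T)]>n^{-3\ell}.
\end{equation}
No small set $T$ forces the output node. Indeed, a coloring is non-injective on $T$ with probability at most $1/2$ by \eqref{e:pairs}, is accepted with probability at most $1/4$, and was deleted with probability at most $2/n$. These add up to less than $1$.

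\medskip\noindent\emph{Step 2: Charge each accepted clique to a node.} Fix a topological order of the nodes, and suppose that $C$ accepts $K_B\in U$. Charge $B$ to the first node $g$ that accepts $K_B$ but is not forced by any small subset of $B$. Such a node exists, since the output is one.

The constant $1$ is forced by $\emptyset$, so $g$ is not a constant. Nor is it an $\vee$-gate: one of its inputs would accept $K_B$ and so be forced by a small subset of $B$, which would force $g$ too. If $g$ is a variable $x_{ab}$, it is forced by $\{a,b\}\subseteq B$. If $g$ is an $\wedge$-gate, each of its inputs is forced by a small subset of $B$, and the union of the two subsets forces $g$. In either case,
\[
\text{$g$ is forced by a set $S_B\subseteq B$ with $\ell<|S_B|\le2\ell$.}
\]

\medskip\noindent\emph{Step 3: Count the cliques charged to one node.} Fix a node $g$. Let $X_T$ be the family of sets $B$ that are charged to $g$ and contain $T$, and put $r=2k\log n$. We claim:
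\begin{equation}\label{e:popular}
\text{for every small $T$, some vertex $a\notin T$ has }|X_{T\cup\{a\}}|\ge|X_T|/r .
\end{equation}
We may assume $X_T\neq\emptyset$. Then $T$ is a small subset of a set charged to $g$, so $T$ does not force $g$. Among the sets $S_B$ with $B\in X_T$, choose a maximal collection $S_1,\dots,S_p$ that is pairwise disjoint outside $T$.

Each $S_i$ forces $g$, so a coloring in $Z(g,T)$ is injective on $T$ but on none of the $S_i$. Condition on any injective assignment of colors to $T$. The $p$ events ``$\chi$ is not injective on $S_i$'' then depend on disjoint sets of vertices, so they are independent. Each has probability at most $1/2$ by \eqref{e:pairs}, because a pair of vertices now shares a color with probability $0$ or $1/(k-1)$. Together with \eqref{e:gap}, this gives
\[
n^{-3\ell}<\Pr[Z(g,T)]\le2^{-p}.
\]
So $p<3\ell\log n$, and the set $R=(S_1\cup\dots\cup S_p)\setminus T$ has at most $6\ell^2\log n\le r$ vertices. For every $B\in X_T$, the set $S_B\setminus T$ is nonempty, and by maximality it meets $R$. Hence some $a\in R$ lies in at least a $1/r$ fraction of the members of $X_T$, which proves \eqref{e:popular}.

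Starting from $T=\emptyset$, apply \eqref{e:popular} $\ell+1$ times. We reach a set $T$ of size $\ell+1$ with $|X_\emptyset|\le r^{\ell+1}|X_T|$. At most a $(k/n)^{\ell+1}$ fraction of all $k$-sets contain $T$. So the fraction of $U$ charged to $g$ is at most
\[
\Big(\frac{rk}n\Big)^{\ell+1}\le\Big(\frac{2\log n}{\sqrt n}\Big)^{\ell+1}\le n^{-2(\ell+1)/5}\le n^{-\sqrt k/5}.
\]
Summing over the $s$ nodes proves the lemma.
\end{proof}

Now let $D$ be a CLO of size $s$ as in the first part of Theorem \ref{t:two}, and apply Lemma \ref{l:fix} with $\theta=1/8$. At least half of $U$ is accepted by circuits $D_J$ that have $|J|\le d$ and accept less than $1/8$ of $V$. By \eqref{e:close}, each such circuit satisfies the hypothesis of Lemma \ref{l:main}. There are at most $s^d+1\le 2s^d$ choices of $J$, so
\[
\frac12\;\le\;2s^d\cdot s\cdot n^{-\sqrt k/5}.
\]
For large $n$ this gives $s^{d+1}\ge n^{\sqrt k/6}$, and Theorem \ref{t:two} follows. \qed

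\section{Concluding remarks}

\noindent\textbf{Larger locality.} The same proof covers every locality $\mu\le1-\varepsilon$, for fixed $\varepsilon\in(0,1)$. Lemma \ref{l:fix} with $\theta=1-\varepsilon/2$ shows that an $\varepsilon/2$ fraction of $U$ is accepted by circuits $D_J$ that reject at least an $\varepsilon/4$ fraction of the colorings. In the proof of Lemma \ref{l:main}, take $\ell=\max\{1,\lfloor\sqrt{\varepsilon k}/4\rfloor\}$. A coloring is then non-injective on a small set with probability at most $\varepsilon/8$, so still no small set forces the output. The rest is unchanged and yields $s^{d+1}\ge(\varepsilon/4)\,n^{\sqrt{\varepsilon k}/10}$. Thus for constant $d\geq 1$ the complexity is $n^{\Theta(\sqrt k)}$ at every constant locality strictly between $0$ and $1$.

\topic{Unrestricted oracles.} Condition $\mathcal A_d$ was used only to count the sets $J(u)$. If a CLO of locality at most $1/16$ gives rise to $N$ distinct such sets, the argument shows that $Ns\ge n^{\sqrt k/5}/2$. This says nothing when $J(u)$ determines $u$. We do not address the question, raised in \cite{Kra18,KO17}, of lower bounds for monotone CLOs with no restriction other than small locality.

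\end{document}
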